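\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the Sbrana--Cartan classification\\ in higher codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guajardo extended the theory of Sbrana and Cartan by describing the genuine deformations in $\R^{n+p}$ of a generic hypersurface $M^n\subseteq\R^{n+1}$ of rank $(p+1)$. We give a short proof of his theorem, including the rigidity in lower codimension and the converse. We use neither the structure theory of genuine pairs nor the Main Lemma on flat bilinear forms. Besides the fundamental equations of submanifolds and the Gauss parametrization, we only need the theorem of Frobenius and isothermal coordinates.
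\end{abstract}

{\small\textbf{\textit{Keywords---}} Genuine rigidity, deformable hypersurfaces, conjugate charts, flat bilinear forms.}

\section{Introduction}

By the Beez--Killing theorem, a Euclidean hypersurface is rigid if its \emph{rank}, the number of non-zero principal curvatures, is at least three. The deformable ones of rank two were found by Sbrana \cite{Sb} and Cartan \cite{Ca}; see also \cite{DFT1}. In higher codimension every hypersurface can be deformed locally by bending the ambient space. Dajczer and Tojeiro \cite{DT} gave conditions under which these compositions are the only deformations, and Dajczer and Florit \cite{DF} developed a general theory of the remaining ones, called \emph{genuine}. Hypersurfaces of rank two with genuine deformations in codimension two were studied in \cite{DFT2}.

Guajardo \cite{Gu} treated rank $(p+1)$ and codimension $p$ for every $p$. His answer involves a conjugate chart of the Gauss map, the associated Darboux--Manakov--Zakharov system $Q$, and the \emph{species} of the chart, which counts the solutions of a linear first order system. These notions are recalled in Section~\ref{s:prel}. A hypersurface of rank $(p+1)$ has \emph{$r^{th}$-type} when its genuine deformations in $\R^{n+p}$, up to congruence, are naturally parametrized by a union of at most $(p+1)$ convex open subsets of $\R^r$. The purpose of this work is to give a simpler proof of his main result.

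\begin{thm}[{\cite[Theorem 1.1]{Gu}}]\label{main}
Let $f:M^n\to\R^{n+1}$ be a simply connected hypersurface of rank $(p+1)$, where $1\leq p\leq n-2$, such that
\begin{equation}\label{R}
p\leq 6,\quad\text{or $f$ is nowhere $(n-p+2)$-ruled.}\tag{$*$}
\end{equation}
\begin{enumerate}[a)]
\item For every $q<p$, $f$ is genuinely rigid in $\R^{n+q}$.
\item Suppose that $f$ is generic and has a genuine deformation in $\R^{n+p}$. Then, on each connected component of an open dense subset of $M^n$, $f$ is of $r^{th}$-type for some $0\leq r\leq p$. There the Gauss map $h$ has a unique conjugate chart in which the support function $\gamma=\la f,h\ra$ solves $Q(\gamma)=0$, and this chart is of $(p+1-r)^{th}$-species.
\end{enumerate}
Conversely, let $h:L^{p+1}\to\mathbb{S}^n$ have a conjugate chart of $(p+1-r)^{th}$-species and let $Q(\gamma)=0$. Then the hypersurface with Gauss parametrization $(h,\gamma)$ has, near each point, a genuine deformation in a semi-Euclidean space $\R^{n+p}_\mu$. Under \eqref{R}, it is of $r^{th}$-type where it is generic.
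\end{thm}

Remark~\ref{conv} spells out the conventions of \cite{Gu} with which this statement is read.

The only earlier proof we know of is the one in \cite{Gu}. It takes part a) from \cite[Theorem 1]{DF}, and it excludes degenerate deformations by means of \cite[Theorems 11 and 14]{DF} and the Main Lemma on flat bilinear forms. It then encodes a deformation by $(p+1)$ tensors and a matrix of 1-forms subject to eight conditions, which are projected to the space of leaves and solved in coordinates. Our proof is shorter for three reasons.
\begin{itemize}
\item One direct argument gives both the rigidity and the non-degeneracy. It replaces all the results just quoted.
\item Codazzi equation says that the 1-form $\sum_j du_j\,\partial_jh\otimes\eta_j$ is closed, for certain normal fields $\eta_j$. The conjugacy of the chart and the whole normal connection are read off from this identity. The chart itself comes from Frobenius' theorem applied to one 1-form at a time.
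\item Ricci equation needs no computation. By the Bianchi identity, its defect is a skew-symmetric map of rank at most one.
\end{itemize}

Several ingredients are not ours. From \cite{Gu} we keep the use of the splitting tensor, also against rulings when $p\leq 6$, the fields $\eta_i$ and functions $\varphi_i$, and the way of finding the index $\mu$. Lemma~\ref{moore} is due to Moore \cite{Mo}, and Lemma~\ref{xi} is a version of his results on Lorentzian flat forms. The form $\phi$ and the extension in Lemma~\ref{ruled} come from \cite{DF}. Florit and Guimar\~aes \cite{FG} showed that Moore's lemma for $\phi$ is enough if singular extensions are allowed. To obtain regular ones, we apply to the right nullity of $\phi$ a computation made for the left nullity in \cite[Proposition 3.1]{Gu}. Arguments related to Lemmas~\ref{ruled} and~\ref{chart} appear in \cite{Gu2}, and deformations of quadrics with a common conjugate system were studied by Dinc\u{a} \cite{Di}. The idea of deducing Ricci equation from the other two goes back to Allendoerfer \cite{Al}, under a hypothesis on the type number that does not hold here.

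Section~\ref{s:prel} contains the definitions and two elementary lemmas. Theorem~\ref{main} is proved in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:prel}

Throughout, $f:M^n\to\R^{n+1}$ is a hypersurface of rank $(p+1)$ with unit normal $\rho$. We identify $T_xM$ with $\rho(x)^\perp$ and write $d_X$ for the ordinary derivative of vector valued maps. The shape operator is $A=-d\rho$, and the relative nullity $\Delta=\ker A$ has dimension $n-p-1$. Indices run over $\{0,\ldots,p\}$. Metrics, tensors and connections are extended $\C$-multilinearly to the complexified bundles.

\subsection{Flat bilinear forms}

Let $\mathbb{W}$ be a real vector space with a non-degenerate inner product. A bilinear map $b:\mathbb{V}\times\mathbb{U}\to\mathbb{W}$ is \emph{flat} if $\la b(X,Z),b(Y,Z')\ra=\la b(X,Z'),b(Y,Z)\ra$ identically. We call $X\in\mathbb{V}$ \emph{regular} if $b_X=b(X,\cdot)$ has maximal rank. Regular elements form an open dense set.

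\begin{lemma}[Moore \cite{Mo}]\label{moore}
If $b$ is flat, $X$ is regular and $Z\in\ker b_X$, then $b(\mathbb{V},Z)\subseteq\im b_X\cap(\im b_X)^\perp$.
\end{lemma}
\begin{proof}
Flatness gives $b(Y,Z)\perp\im b_X$. For $t\neq0$ we have $b(Y,Z)=t^{-1}b_{X+tY}Z\in\im b_{X+tY}$. This subspace tends to $\im b_X$ as $t\to0$, because the rank is constant near $X$.
\end{proof}

\subsection{Genuine deformations and generic hypersurfaces}

An isometric immersion $g:M^n\to\R^{n+q}_\mu$, where $\mu$ is the index of the inner product, is a \emph{genuine deformation} of $f$ if on no open subset it has the form $H\circ f$, with $H$ an isometric immersion of an open subset of $\R^{n+1}$. If no open piece of $f$ has a genuine deformation in $\R^{n+q}=\R^{n+q}_0$, then $f$ is \emph{genuinely rigid} in $\R^{n+q}$. We call $f$ \emph{$d$-ruled} if it is foliated by open subsets of $d$-dimensional affine subspaces. By slicing the leaves, it is then locally $d'$-ruled for all $d'\leq d$.

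\begin{defn}
The \emph{splitting tensor} of $T\in\Delta$ is the endomorphism $C_TX=-(\nabla_XT)_{\Delta^\perp}$ of $\Delta^\perp$. The hypersurface is \emph{generic} if at each point some $C_T$ has $(p+1)$ distinct complex eigenvalues.
\end{defn}

Let $b$ be a symmetric Codazzi tensor with values in a vector bundle, such that $b(\Delta,\cdot)=0$. Then $b(Y,C_TX)=(\nabla_Xb)(Y,T)$ is symmetric in $X,Y\in\Delta^\perp$. So, if $X_0,\ldots,X_p$ are eigenvectors of $C_T$ with distinct eigenvalues,
\begin{equation}\label{eigen}
b(X_i,X_j)=0\quad\text{for }i\neq j,\qquad\text{and}\qquad\la AX_i,X_i\ra\neq0 .
\end{equation}
The second assertion follows from the first for $b=\la A\cdot,\cdot\ra$, which is non-degenerate on $\Delta^\perp$.

\subsection{The Gauss parametrization and conjugate charts}

Both $\rho$ and $\la f,\rho\ra$ are constant along $\Delta$. On the local space of leaves $L^{p+1}$ they induce an immersion $h:L^{p+1}\to\mathbb{S}^n$ and a function $\gamma$, the \emph{Gauss map} and the \emph{support function}. Conversely, given any such pair, the \emph{Gauss parametrization} $w\mapsto\gamma h+h_*\nabla\gamma+w$, defined on the normal bundle of $h$, is at its regular points a hypersurface of rank $(p+1)$ with these data \cite{DG}. We regard functions on $L^{p+1}$ also as functions on $M^n$.

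A \emph{chart} of $L^{p+1}$ consists of complex functions $u_0,\ldots,u_p$ with independent differentials, such that $\overline{u_i}=u_{\bar\imath}$ for an involution $i\mapsto\bar\imath$ of the indices. We complete it with real functions $t_a$ to a chart of $M^n$, so that the fields $\partial_{t_a}$ span $\Delta$. A \emph{box} is an open subset of $M^n$ which is a product of intervals in the underlying real coordinates. Write $\partial_i=\partial_{u_i}$ and $\nabla_i=\nabla_{\partial_i}$. The fields
$$h_i:=\partial_ih=-A\partial_i$$
form a frame of $\Delta^\perp_\C$ that is constant along $\Delta$. For the connection of $M^n$ we have $\nabla_ih_j=\partial_i\partial_jh+\la h_i,h_j\ra h=\nabla_jh_i$.

\begin{defn}
The chart is \emph{conjugate} if $\nabla_ih_j=\Gamma^i_{ji}h_i+\Gamma^j_{ij}h_j$ for all $i\neq j$ and some functions $\Gamma_{ij}^j$, which are then Christoffel symbols of $h$. Equivalently, $Q(h)=0$, where $Q$ is the system
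$$Q_{ij}=\partial_i\partial_j-\Gamma^i_{ji}\partial_i-\Gamma^j_{ij}\partial_j+\la h_i,h_j\ra,\qquad i\neq j.$$
We call a conjugate chart \emph{adapted} if also $Q(\gamma)=0$.
\end{defn}

\begin{lemma}\label{adapted}
A conjugate chart is adapted if and only if $\la A\partial_i,\partial_j\ra=0$ for all $i\neq j$. A generic hypersurface has locally at most one adapted chart, up to permuting the variables and reparametrizing each of them.
\end{lemma}
\begin{proof}
Since $\gamma=\la f,h\ra$ and $\partial_j\gamma=\la f,h_j\ra$, we have
$$Q_{ij}(\gamma)=\la f,Q_{ij}(h)\ra+\la\partial_if,h_j\ra=-\la A\partial_i,\partial_j\ra .$$
In an adapted chart, the $\Delta^\perp$-components $X_i$ of the $\partial_i$ are therefore an orthogonal basis for $\la A\cdot,\cdot\ra$. For $i\neq j$,
$$\la C_TX_i,AX_j\ra=\la\nabla_{X_i}T,h_j\ra=-\la T,\nabla_ih_j\ra=0 .$$
Thus each $X_i$ is an eigenvector of every $C_T$. For generic $f$ this determines the lines $\C X_i$ up to order, and with them the dual lines $\C\,du_i$.
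\end{proof}

\subsection{The Sbrana bundle}

The \emph{Sbrana bundle} of a conjugate chart is the trivial real bundle with fiber $\{\varphi\in\C^{p+1}:\overline{\varphi_i}=\varphi_{\bar\imath}\}$, endowed with the linear connection whose parallel sections are the solutions of
\begin{equation}\label{sbrana}
\partial_i\varphi_j=2\Gamma_{ij}^j\varphi_j\quad\text{for }i\neq j,\qquad d(\varphi_0+\cdots+\varphi_p)=0 .
\end{equation}
Reparametrizing the variables does not change the forms $\Gamma^j_{ij}du_i$, so it does not change this system. We call $\varphi$ \emph{admissible} if no $\varphi_i$ vanishes and $\sum_i\varphi_i=-1$. Its \emph{index} is then $\mu(\varphi)=s+m-1$, where $s$ is the number of pairs $\{i,\bar\imath\}$ with $i\neq\bar\imath$, and $m$ is the number of indices with $i=\bar\imath$ and $\varphi_i<0$.

Let $\mathcal{P}_x$ be the space of germs at $x$ of parallel sections. We identify each germ with its value at $x$. The function $\dim\mathcal{P}_x\leq p+1$ is lower semicontinuous, hence locally constant on an open dense set. There the spaces $\mathcal{P}_x$ form the largest flat parallel subbundle, called the trivial holonomy in \cite{Gu}.

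\begin{defn}
A conjugate chart is of \emph{$k^{th}$-species} if every $\mathcal{P}_x$ has dimension $p+2-k$ and contains an admissible element.
\end{defn}

\begin{remark}\label{conv}
We have made explicit the following conventions of \cite{Gu}.
\begin{enumerate}[i)]
\item Genericity is phrased there as semisimplicity of some $C_T$. This means distinct eigenvalues, as in the proof of \cite[Corollary 3.9]{Gu}; otherwise $T=0$ would qualify.
\item The hypothesis on rulings applies to all open subsets, and it is used also for the type in the converse.
\item Deformations are parametrized by the value of $\varphi$ at a base point. So the moduli space is that of germs at an arbitrary point; see Remark~\ref{domain} for fixed domains. In the converse the Euclidean moduli space may be empty, since $\mu$ may be positive.
\item Uniqueness of the chart is meant as in Lemma~\ref{adapted}. It involves $\gamma$: the Clifford torus in $\mathbb{S}^3$ has infinitely many inequivalent linear conjugate charts, all of first species.
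\end{enumerate}
\end{remark}

\section{The genuine deformations}\label{s:proof}

In this section we match the genuine deformations of $f$ with the admissible solutions of \eqref{sbrana}.

\medskip

Let $g:M^n\to\R^{n+q}$, $q\leq p$, be an isometric immersion with normal bundle $N$, second fundamental form $\alpha$ and shape operators $A_\xi$. Consider the Lorentzian bundle $W=N\oplus\R e$, where $e$ is parallel and $\la e,e\ra=-1$. By the Gauss and Codazzi equations of $f$ and $g$,
$$\beta(X,Y)=\alpha(X,Y)+\la AX,Y\ra e$$
is a flat Codazzi tensor. We say that $g$ is \emph{non-degenerate} at $x$ if $\beta_X$ has rank $(p+1)$ for some $X\in T_xM$. This is an open condition, and it means that $q=p$ and $\beta_X$ is onto.

\subsection{Excluding degenerate deformations}

We first show that a degenerate deformation is a composition, unless $f$ has large rulings.

\begin{lemma}\label{xi}
If $g$ is degenerate on an open set, then on a smaller one there is a smooth unit field $\xi\in N$ with $A_\xi=A$.
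\end{lemma}
\begin{proof}
Fix a point and a regular $X$. As $\dim\ker\beta_X\geq n-p>\dim\Delta$, there is $Z\in\ker\beta_X$ with $AZ\neq0$. By Lemma~\ref{moore}, $\beta(T_xM,Z)$ is a non-zero isotropic subspace of a Lorentzian space, hence a line. Thus
$$\beta(\cdot,Z)=\la AZ,\cdot\ra\zeta,\qquad\zeta=\xi+e,\qquad|\xi|=1,\qquad\la AZ,X\ra=0.$$
The operator $B=A_\xi-A$ satisfies $\la BV,Y\ra=\la\beta(V,Y),\zeta\ra$. Flatness gives $\la AZ,Y\ra\la BV,Y'\ra=\la AZ,Y'\ra\la BV,Y\ra$, that is, $\im B\subseteq\R AZ$.

Repeat this with a regular $X'$ such that $\la AZ,X'\ra\neq0$, to obtain $Z'$, $\zeta'$ and $B'$. Since $\la AZ',X'\ra=0$, the vectors $AZ$ and $AZ'$ are independent. But $BZ'=\la\zeta,\zeta'\ra AZ'$ lies in $\R AZ$, so $\la\zeta,\zeta'\ra=0$, which forces $\zeta=\zeta'$. Hence $B=B'$ and $\im B\subseteq\R AZ\cap\R AZ'=0$.

Finally, let $\mathcal{S}$ be the span of the values of $\beta$. The isotropic space $\mathcal{S}\cap\mathcal{S}^\perp$ contains $\zeta$, so it equals $\R\zeta$. Therefore $\xi$ is smooth on any open set where $\dim\mathcal{S}$ is constant.
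\end{proof}

\begin{lemma}\label{ruled}
If $g$ is genuine and $A_\xi=A$ for a unit field $\xi\in N$, then some open piece of $f$ is $d$-ruled with $d\geq n-q+2$.
\end{lemma}
\begin{proof}
Let $\tau(x):\R^{n+1}\to\R^{n+q}$ be the linear isometric embedding that equals $g_*$ on $T_xM$ and sends $\rho$ to $\xi$. Put $\phi(X,v)=(d_X\tau)v$. As $A_\xi=A$, the Gauss and Weingarten formulas give
$$\phi(X,Y+c\rho)=\alpha(X,Y)-\la AX,Y\ra\xi+c\nabla^\perp_X\xi .$$
So $\phi$ is symmetric on tangent vectors and takes values in $(\im\tau)^\perp$, a Euclidean space of dimension $q-1$. Differentiating $\tau^td\tau=0$ we get $d\tau^t\wedge d\tau=0$, which says that $\phi$ is flat. By Lemma~\ref{moore},
$$\Lambda:=\{v\in\R^{n+1}:\phi(\cdot,v)=0\}$$
is the kernel of $\phi_X$ for regular $X$, so $\dim\Lambda\geq n-q+2$. We restrict to an open set where $\dim\Lambda$ is constant.

Suppose that a section $v$ of $\Lambda$ is transversal to $M^n$ at some point $x$. Then $F=f+tv$ is a diffeomorphism near $(x,0)\in M^n\times\R$, and $G=g+t\tau v$ satisfies $dG=\tau\,dF$. Hence $H=G\circ F^{-1}$ is an isometric immersion with $g=H\circ f$, a contradiction. Thus $\Lambda\subseteq TM$.

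Let $S,Z$ be sections of $\Lambda$, and set $\omega=\phi(Z,\rho)$. By symmetry, $\phi(Z,v)=\la v,\rho\ra\omega$ for all $v$. Differentiating $(d\tau)S=0$ we get $d\tau\wedge dS=0$, that is,
\begin{equation}\label{dS}
\phi(Y,d_ZS)=\phi(Z,d_YS)=\la AS,Y\ra\omega,\qquad Y\in TM .
\end{equation}
Taking the inner product with $\omega=\phi(Z,\rho)$ and using flatness,
$$\la AS,Y\ra|\omega|^2=\la\phi(Y,\rho),\phi(Z,d_ZS)\ra=\la AS,Z\ra\la\phi(Y,\rho),\omega\ra .$$
At a point where $\omega\neq0$ this gives $\Lambda\cap(AZ)^\perp\subseteq\Delta$, which is impossible since $n-q+1>\dim\Delta$. So $\omega=0$, and \eqref{dS} shows that $d_ZS\in\Lambda$. Hence $\Lambda$ is integrable and its leaves are open subsets of affine subspaces.
\end{proof}

\begin{prop}\label{nondeg}
Assume \eqref{R}, and let $g:M^n\to\R^{n+q}$, $q\leq p$, be a genuine deformation of $f$. Then $q=p$. If $f$ is generic, then $g$ is non-degenerate on an open dense set.
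\end{prop}
\begin{proof}
Suppose that $g$ is degenerate on an open set, as it always is when $q<p$. We show that then $q=p$ and $f$ is not generic. The two lemmas provide a ruling $\Lambda$ of dimension at least $n-q+2$ on an open set, so $p\leq6$ by \eqref{R}. The projection $\Lambda'$ of $\Lambda$ to $\Delta^\perp$ is isotropic for the non-degenerate form $\la A\cdot,\cdot\ra$. Hence
$$p-q+3\leq\dim\Lambda-\dim\Delta\leq\dim\Lambda'\leq\lfloor(p+1)/2\rfloor\leq3 .$$
Equality must hold throughout, so $q=p$ and $\Delta\subseteq\Lambda$. As $\Lambda$ is totally geodesic, every $C_T$ preserves $\Lambda'$, and so has an eigenvector $X\in\Lambda'_\C$. Since $\la AX,X\ra=0$, \eqref{eigen} shows that $f$ is not generic.
\end{proof}

\subsection{From deformations to parallel sections}

We now find the adapted chart and the solution of \eqref{sbrana} determined by a non-degenerate deformation.

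\begin{lemma}\label{chart}
Let $f$ be generic and $g$ non-degenerate at $x$. Then near $x$ we have $\beta(\Delta,\cdot)=0$, and there is a chart of $L^{p+1}$ with $\beta(\partial_i,\partial_j)=0$ for $i\neq j$.
\end{lemma}
\begin{proof}
If $\beta_X$ is onto, flatness gives $\beta(\ker\beta_X,\cdot)=0$. In particular $\ker\beta_X\subseteq\Delta$, and both have the same dimension. This proves the first claim.

Take a local section $T$ of $\Delta$ such that $C_T$ has distinct eigenvalues, and a smooth frame of eigenvectors with $\overline{X_i}=X_{\bar\imath}$. Let $\theta_i$ be the dual 1-forms that vanish on $\Delta$. By \eqref{eigen}, $\beta=\sum_i\theta_i^2\,v_i$ with $v_i=\beta(X_i,X_i)$. The $v_i$ span $W_\C$, so they are a basis. For sections $Y,Z$ of $\ker\theta_i$, Codazzi equation reads
$$\beta([Y,Z],X_i)=\beta(Y,\nabla_ZX_i)-\beta(Z,\nabla_YX_i).$$
The left side is $\theta_i([Y,Z])v_i$, and the right side is a combination of the other $v_j$. Hence $\theta_i([Y,Z])=0$, that is, $\theta_i\wedge d\theta_i=0$.

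It remains to see that each $\theta_i$ is a multiple of some $du_i$. For $i=\bar\imath$ this is Frobenius' theorem. For $i\neq\bar\imath$, the same theorem applied to the real and imaginary parts of $\theta_i$ gives real functions $y,z$ such that $\theta_i$ is a multiple of $dy+c\,dz$, with $c$ nowhere real. Then $\theta_i\wedge d\theta_i=0$ says that $c$ depends only on $(y,z)$. Take for $u_i$ a suitably oriented complex isothermal coordinate of the metric $|dy+c\,dz|^2$, and set $u_{\bar\imath}=\overline{u_i}$.
\end{proof}

In such a chart the two second fundamental forms are
\begin{equation}\label{diag}
\la A\cdot,\cdot\ra=\sum_ia_i\,du_i^2,\qquad\alpha=\sum_ia_i\,du_i^2\,\eta_i,
\end{equation}
where $a_i\neq0$, $\eta_i\in N_\C$ and $\overline{\eta_i}=\eta_{\bar\imath}$. The next lemma is used in both directions of the theorem, so in it $N$ is any vector bundle with a connection $\nabla^\perp$.

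\begin{lemma}\label{codazzi}
Suppose that \eqref{diag} holds in a chart, with $\eta_0,\ldots,\eta_p$ distinct at each point. Then $\alpha$ satisfies Codazzi equation if and only if the chart is conjugate and
\begin{equation}\label{conn}
\nabla^\perp_T\eta_j=0\quad\text{for }T\in\Delta,\qquad\nabla^\perp_i\eta_j=\Gamma_{ij}^j(\eta_i-\eta_j)\quad\text{for }i\neq j .
\end{equation}
\end{lemma}
\begin{proof}
Since $\la h_j,\cdot\ra=-a_jdu_j$, we can view $\alpha$ as the 1-form $-\sum_jdu_j\,h_j\otimes\eta_j$ with values in $TM\otimes N$. Codazzi equation says that this form is closed, that is, $\nabla_T(h_j\otimes\eta_j)=0$ and $\nabla_i(h_j\otimes\eta_j)=\nabla_j(h_i\otimes\eta_i)$. The first condition is $\nabla^\perp_T\eta_j=0$. The second one is
$$\nabla_ih_j\otimes(\eta_j-\eta_i)=h_i\otimes\nabla^\perp_j\eta_i-h_j\otimes\nabla^\perp_i\eta_j .$$
For $i\neq j$ it forces $\nabla_ih_j\in\operatorname{span}\{h_i,h_j\}$, and comparing the coefficients of $h_i$ and $h_j$ turns it into \eqref{conn}.
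\end{proof}

\begin{prop}\label{direct}
Let $f$ be generic and $g$ non-degenerate at $x$. Then near $x$ there are an adapted chart and an admissible parallel section $\varphi$ such that \eqref{diag} holds with
\begin{equation}\label{gram}
\la\eta_i,\eta_j\ra=1+\frac{\delta_{ij}}{\varphi_i},\qquad\sum_i\varphi_i\eta_i=0 .
\end{equation}
\end{prop}
\begin{proof}
In the chart of Lemma~\ref{chart} we have $\beta=\sum_ia_i\,du_i^2\,w_i$, where $w_i=\eta_i+e$. The $w_i$ are a basis of $W_\C$, which is orthogonal by flatness. So we can define $\varphi_i=1/\la w_i,w_i\ra$, and the first identity in \eqref{gram} follows. As $\la e,w_i\ra=-1$, the expansion of $e$ in this basis is
$$e=-\sum_i\varphi_iw_i .$$
Its components along $N$ and $e$ give $\sum_i\varphi_i\eta_i=0$ and $\sum_i\varphi_i=-1$.

By Lemmas~\ref{codazzi} and~\ref{adapted}, the chart is adapted and \eqref{conn} holds. Differentiating $\la\eta_j,\eta_j\ra=1+1/\varphi_j$, we see that $\varphi_j$ is constant along $\Delta$ and that $\partial_i(1/\varphi_j)=-2\Gamma^j_{ij}/\varphi_j$ for $i\neq j$. Thus $\varphi$ solves \eqref{sbrana}.
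\end{proof}

\subsection{From parallel sections to deformations}

The opposite construction needs neither genericity nor \eqref{R}.

\begin{prop}\label{converse}
Let $U$ be a box of an adapted chart, and $\varphi$ an admissible parallel section on $U$ of index $\mu$. Then there is an isometric immersion $g_\varphi:U\to\R^{n+p}_\mu$ satisfying \eqref{diag} and \eqref{gram}, unique up to congruence. It is a genuine deformation of $f|_U$, and its congruence class determines $\varphi$.
\end{prop}
\begin{proof}
\emph{The normal bundle.} Consider a trivial complex bundle with frame $w_0,\ldots,w_p$, conjugation $\overline{w_i}=w_{\bar\imath}$ and product $\la w_i,w_j\ra=\delta_{ij}/\varphi_i$. Its real part $W$ is the orthogonal sum of a line with the sign of $\varphi_i$ for each $i=\bar\imath$, and a Lorentzian plane for each pair $i\neq\bar\imath$. So $W$ has index $\mu+1$. The real vector $e=-\sum_i\varphi_iw_i$ satisfies $\la e,w_i\ra=\la e,e\ra=-1$. Hence $N=e^\perp$ has rank $p$ and index $\mu$, and the sections $\eta_i=w_i-e$ of $N_\C$ satisfy \eqref{gram}.

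In any bundle of rank $p$, \eqref{gram} implies that the $\eta_i$ are distinct and that any $p$ of them form a frame. Indeed, $\la\eta_j-\eta_i,\eta_j\ra\neq0$ for $i\neq j$, their Gram matrix has rank at least $p$, and each one is a combination of the others.

\emph{Gauss and Codazzi equations.} By Lemma~\ref{adapted}, $A$ is as in \eqref{diag}, and we define $\alpha$ by the second formula there. Then $\alpha+\la A\cdot,\cdot\ra e=\sum_ia_i\,du_i^2\,w_i$ is flat, so $\alpha$ satisfies Gauss equation.

Formula \eqref{conn} prescribes $\nabla_i^\perp$ exactly on the frame $\{\eta_j\}_{j\neq i}$. Its first part is consistent with $\sum_j\varphi_j\eta_j=0$, because $\varphi$ is constant along $\Delta$. So \eqref{conn} defines a unique connection, which is real since these equations are invariant under conjugation. It is compatible with the metric: this is clear along $\Delta$, and for $j,k\neq i$ we get from \eqref{sbrana} that
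$$\la\nabla_i^\perp\eta_j,\eta_k\ra+\la\eta_j,\nabla_i^\perp\eta_k\ra=-2\delta_{jk}\Gamma_{ij}^j/\varphi_j=\partial_i\la\eta_j,\eta_k\ra .$$
Codazzi equation holds by Lemma~\ref{codazzi}.

\emph{Ricci equation.} The Gauss and Weingarten formulas define a metric connection on $TU\oplus N$. Its curvature $\tilde R$ satisfies $\tilde R(\cdot,\cdot)Z=0$ for every tangent field $Z$, by the Gauss and Codazzi equations. Taking the exterior derivative and using the Bianchi identity,
$$\tilde R(X,Y)\alpha(V,Z)+\tilde R(Y,V)\alpha(X,Z)+\tilde R(V,X)\alpha(Y,Z)=0 .$$
Let $X,Y$ be coordinate fields, and take $V=Z=\partial_k$ different from both. We get $\tilde R(X,Y)\eta_k=0$, and this holds for at least $p-1$ indices $k$. So $\tilde R(X,Y)$ has rank at most one. Being skew-symmetric, it vanishes.

\emph{The immersion.} As $\tilde R=0$, there is a parallel isometric trivialization $TU\oplus N\to\R^{n+p}_\mu$. Its restriction to $TU$ is a closed 1-form because $\alpha$ is symmetric, and we take a primitive as $g_\varphi$. For any immersion satisfying \eqref{diag} and \eqref{gram}, the normal connection is given by Lemma~\ref{codazzi}. So its normal metric, normal connection and second fundamental form are those of $g_\varphi$, and the two are congruent. Conversely, \eqref{diag} and \eqref{gram} recover $\varphi$ from $\alpha$.

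Finally, suppose that $g_\varphi=H\circ f$ on an open set. Then the normal field $\xi=H_*\rho$ has $A_\xi=A$, that is, $\la\xi,\eta_i\ra=1$ for all $i$. This gives $0=\la\xi,\sum_i\varphi_i\eta_i\ra=-1$, which is absurd.
\end{proof}

\subsection{The moduli space}

It remains to check that the $g_\varphi$ exhaust the genuine deformations, and to single out the Euclidean ones.

\begin{prop}\label{moduli}
Let $f$ be generic and satisfy \eqref{R}, and let $U$ be a box of an adapted chart. Then every genuine deformation $g:U\to\R^{n+p}$ is congruent to some $g_\varphi$. If the chart is of $(p+1-r)^{th}$-species, then $f|_U$ is of $r^{th}$-type.
\end{prop}
\begin{proof}
By Propositions~\ref{nondeg} and~\ref{direct} and the uniqueness of the chart, \eqref{diag} holds on a dense subset of $U$. By continuity it holds on $U$, with smooth $\eta_i$. Let $U'$ be the open set where no $\la\eta_i,\eta_i\ra$ equals $1$; it contains the non-degenerate points. Again by continuity, the functions $\varphi_i=1/(\la\eta_i,\eta_i\ra-1)$ form an admissible parallel section on $U'$ that satisfies \eqref{gram}. Along a compact path in $U$ starting in $U'$, $\varphi$ is given by parallel transport up to the first exit from $U'$, so it stays bounded. But some $\varphi_i$ would tend to infinity at such an exit. Hence $U'=U$, and $g$ is congruent to $g_\varphi$.

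Fix $x\in U$. Applying this and Proposition~\ref{converse} to small boxes around $x$, we identify the moduli space at $x$ with the set of admissible $\varphi\in\mathcal{P}_x$ with $s+m=1$. If the chart is of $(p+1-r)^{th}$-species, then
$$\mathcal{A}=\Big\{\varphi\in\mathcal{P}_x:\sum_i\varphi_i=-1\Big\}$$
is an affine space of dimension $r$. For $s=0$, the moduli space is the union of the $(p+1)$ sets $\{\varphi\in\mathcal{A}:\varphi_j>0\text{ for all }j\neq i\}$, on which $\varphi_i<0$ automatically. For $s=1$, it is $\{\varphi\in\mathcal{A}:\varphi_j>0\text{ for all }j=\bar\jmath\}$, on which the other two entries have negative real part and so do not vanish. For $s\geq2$ it is empty. All these sets are open and convex in $\mathcal{A}$.
\end{proof}

\begin{remark}\label{domain}
In the setting of the last assertion, the deformations defined on all of $U$ are those for which the same inequalities hold at every point of $U$. They also form at most $(p+1)$ convex subsets of $\mathcal{A}$. For deformations defined near a compact box in $U$, the corresponding sets are open as well.
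\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Part a) is Proposition~\ref{nondeg} applied to the open subsets of $M^n$.

For b), the given deformation is non-degenerate on an open dense set, by Proposition~\ref{nondeg}. Near each point of this set, Proposition~\ref{direct} provides an adapted chart with an admissible parallel section. The chart is unique by Lemma~\ref{adapted}. Pass to an open dense subset where $\dim\mathcal{P}_x$ is locally constant. Replacing it by the union of a maximal disjoint family of boxes, we may even assume that each component is a box. On a component we have $\dim\mathcal{P}_x=r+1$ for some $0\leq r\leq p$. So the chart is of $(p+1-r)^{th}$-species, and $f$ is of $r^{th}$-type by Proposition~\ref{moduli}.

In the converse, the given chart is adapted and every $\mathcal{P}_x$ contains an admissible $\varphi$. Proposition~\ref{converse} yields a genuine deformation in $\R^{n+p}_{\mu(\varphi)}$ near $x$, and Proposition~\ref{moduli} gives the type on the open set where the hypersurface is generic.
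\end{proof}

\end{document}
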